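# Full completeness of double glueing, by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schalk and Steele proved that double glueing turns every feebly fully complete compact closed category with finite biproducts into a fully complete model of unit-free multiplicative linear logic without Mix. We give a short proof. Two inductions on formulas show that, in dimension $n$, a dinatural transformation of the glued category has exactly $n^p$ nonzero coordinates, where $p$ is the number of pars. A linear combination of $m$ linkings with $k$ links each has asymptotically $mn^k$ nonzero coordinates. Hence $m=1$ and $k=p$, and a parity argument shows that the one linking is a proof net.

## 1. Introduction

**Earlier results.** Full completeness was introduced by Abramsky and Jagadeesan [1]. Building on Loader's linear logical predicates [6], Tan [11] studied it for the Hyland–Tan double glueing of particular compact closed categories, including relations and vector spaces in characteristic 0. Schalk and Steele [9, §4.6] proved the general result, stated below as Theorem 1; see also [10].

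Their proof is the only one I know in this generality. It first treats pars of tensors of literals, with separate arguments for the sum of the coefficients, acyclicity, connectedness and uniqueness of the linking. These use three algorithms that build test tensors adapted to the linkings at hand, and a lemma completing partial higher-order permutations. Two more algorithms reduce arbitrary formulas to this special form.

Recent full completeness results concern other models. The one for Chu spaces [4] invokes Tan's work and again reduces to pars of tensors of literals. The one for profunctors [12] is for the logic with Mix.

**What is new.** The contribution is a new proof of Theorem 1. Its key is Proposition 4: if a tensor is a value under two fixed interpretations of a formula, then every switching gives an explicit bijection from its support to $(\mathbb Z/n)^p$. The proposition applies to arbitrary formulas and does not mention linkings. A single count then replaces the arguments for uniqueness and connectedness. No normal forms, algorithms or completions are needed.

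Apart from the standard categorical facts needed to state the theorem, the proof quotes only the Danos–Regnier criterion, which [9] also uses. The separate theorem of [9, §5] on Mix is not considered here.

**Borrowed ideas.** The two test objects, the tensors defined by sums modulo $n$, and the use of distinct labels to isolate a linking all appear in [9]. Step 1 of Section 5 is due to Tan [11] and is reproved here. Reading correctness off a denotation follows Loader [6] and Retoré [8]. The parity argument is in the spirit of Métayer's homological criterion [7], and a parity test for connectedness appears in [4].

## 2. Definitions and statement

**Proof nets.** Formulas are built from literals $\alpha,\alpha^\perp$ using $\otimes$ and ⅋, and are identified with their parse trees. A nonempty sequent is read as the par of its formulas, which changes neither its proof nets nor its interpretation.

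A *linking*, or cut-free proof structure, of $F$ is a partition of its leaves into dual pairs $\{\alpha,\alpha^\perp\}$, called *links*. A *proof net* is the linking of a cut-free derivation. A *switching* keeps one of the two edges from each ⅋-node to its children and deletes the other. Adding the links as edges gives the *switching graph*.

> **Danos–Regnier criterion [3].** A linking is a proof net if and only if all its switching graphs are trees.

**Transformations.** In a $*$-autonomous category with unit $I$, a formula defines a functor $F(\mathbf A,\mathbf B)$. The tuple $\mathbf A$ interprets the variables at positive leaves, and $\mathbf B$ those at negative leaves. A *transformation of $F$* is a family $\tau_{\mathbf A}:I\to F(\mathbf A,\mathbf A)$ that is dinatural:
$$F(\mathbf f,1)\circ\tau_{\mathbf A}=F(1,\mathbf f)\circ\tau_{\mathbf B}\qquad\text{for all }\mathbf f:\mathbf A\to\mathbf B.$$

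**The base category.** Let $\mathbb C$ be compact closed with finite biproducts, and let $S=\mathbb C(I,I)$ be its commutative semiring of scalars. We suppress canonical isomorphisms, so that $I^*=I$ and both connectives are interpreted by $\otimes$.

We assume $0\ne1$ in $S$, as is implicit in [9, §2.5.2]. This excludes only categories equivalent to the terminal one. For those the theorem is false, since the glued category validates Mix.

Every linking $\lambda$ defines a transformation $[\lambda]$ in $\mathbb C$: take one unit $\eta:I\to A\otimes A^*$ for each link and permute the factors into place. The category $\mathbb C$ is *feebly fully complete* if every transformation of every formula is an $S$-linear combination of the $[\lambda]$.

**Double glueing.** Fix a set $E$ with $\{0,1\}\subseteq E\subseteq S$. An object of $\mathbf G_E\mathbb C$ is a triple $(A,U,X)$, with a set of *values* $U\subseteq\mathbb C(I,A)$ and a set of *covalues* $X\subseteq\mathbb C(A,I)$, such that $X\circ U\subseteq E$. An arrow $(A,U,X)\to(B,V,Y)$ is an arrow $f:A\to B$ with $f\circ U\subseteq V$ and $Y\circ f\subseteq X$. The case $E=S$ is the Hyland–Tan category $\mathbf G\mathbb C$.

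The category $\mathbf G_E\mathbb C$ is $*$-autonomous [5, 11], with unit $(I,\{1\},E)$ and
$$(A,U,X)^\perp=(A^*,X^*,U^*),$$
$$(A,U,X)\otimes(B,V,Y)=(A\otimes B,\ \{u\otimes v:u\in U,\ v\in V\},\ Z).$$
Here $Z$ consists of the arrows $z:A\otimes B\to I$ such that $z\circ(u\otimes1)\in Y$ for all $u\in U$ and $z\circ(1\otimes v)\in X$ for all $v\in V$. Par is the De Morgan dual of tensor.

The forgetful functor to $\mathbb C$ is faithful and preserves this structure. So a proof net $\lambda$ is interpreted in $\mathbf G_E\mathbb C$ by the arrows $[\lambda]$. Note also that every arrow out of the unit is a value of its target.

**Theorem 1 (Schalk–Steele).** *If $\mathbb C$ is feebly fully complete, then every transformation of a formula $F$ in $\mathbf G_E\mathbb C$ is the interpretation of a unique proof net of $F$. In particular, $\mathbf G\mathbb C$ is fully complete.*

## 3. Two test objects

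Fix $n\ge1$, and let $nI$ be the biproduct of copies of $I$ indexed by the group $\mathbb Z_n=\mathbb Z/n$, with injections $\mathrm{in}_g$ and projections $\pi_g$. Its dual is also such a biproduct, with injections $\pi_g^*$ and projections $\mathrm{in}_g^*$.

Interpret every variable by $nI$. Since $\otimes$ distributes over biproducts, $F$ becomes a biproduct of copies of $I$ indexed by the set $W_F$ of *labellings* of its leaves by elements of $\mathbb Z_n$. Arrows from $I$ to this object, and from this object to $I$, are therefore functions $W_F\to S$. The *support* of such a function is the set where it is nonzero, and $e_x$ denotes the indicator function of $\{x\}$.

Tensor products and partial composites are given by the usual matrix formulas:
$$(u\otimes v)(x,y)=u(x)v(y),$$
$$(u\cdot z)(y)=\sum_x u(x)z(x,y),\qquad (z\cdot v)(x)=\sum_y z(x,y)v(y).$$
The $(g,h)$ coordinate of $\eta$ is $\pi_g\circ\mathrm{in}_h$, which is $1$ if $g=h$ and $0$ otherwise. Thus $[\lambda]$ is the indicator function of the labellings that *respect* $\lambda$, meaning that they give the two ends of each link the same label.

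We use two test objects $(nI,D,D)$:

- the *total* one, with $D=\{e_g:g\in\mathbb Z_n\}$;
- the *partial* one, with $D=\{e_g:g\in\mathbb Z_n\}\cup\{0\}$.

Both lie in $\mathbf G_E\mathbb C$, because $0,1\in E$. Interpreting every variable by one of them gives the *total* or the *partial interpretation*. In either one, the values and covalues of formulas are given by three rules.

1. The values of a literal are the elements of $D$, and so are its covalues.
2. The values of $F_1\otimes F_2$ are the products $u\otimes v$ of a value of $F_1$ and a value of $F_2$. A function $z$ is a covalue exactly when $u\cdot z$ is a covalue of $F_2$ for every value $u$ of $F_1$, and $z\cdot v$ is a covalue of $F_1$ for every value $v$ of $F_2$.
3. For $F_1⅋F_2$, exchange "value" and "covalue" in rule 2.

An immediate induction shows that, in the partial interpretation, $0$ is both a value and a covalue of every formula.

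## 4. The support of a common value

Let $F$ have $p$ par nodes, and fix a switching. A labelling $x$ gives each node an *output* in $\mathbb Z_n$. A leaf outputs its label. Any other node outputs the sum of the outputs of the children to which it is still joined.

Let $\mathrm{out}(x)$ be the output of the root. Let the *record* $\mathrm{rec}(x)\in\mathbb Z_n^p$ list, for each par node, the output of the child that was cut off. A literal has the empty record, and for labellings $x$ of $F_1$ and $y$ of $F_2$ we have:

| Formula | $\mathrm{out}(x,y)$ | $\mathrm{rec}(x,y)$ |
|---|---|---|
| $F_1\otimes F_2$ | $\mathrm{out}(x)+\mathrm{out}(y)$ | $(\mathrm{rec}(x),\mathrm{rec}(y))$ |
| $F_1⅋F_2$, keeping $F_2$ | $\mathrm{out}(y)$ | $(\mathrm{rec}(x),\mathrm{out}(x),\mathrm{rec}(y))$ |

The case of a par keeping $F_1$ is symmetric, here and in both proofs below.

For $r\in\mathbb Z_n^p$ and $g\in\mathbb Z_n$, let $c_{r,g}$ be the indicator function of $\{x:\mathrm{rec}(x)=r,\ \mathrm{out}(x)=g\}$. For $v:W_F\to S$, define $v_r:\mathbb Z_n\to S$ by
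$$v_r(g)=\sum_x v(x)\,c_{r,g}(x).$$

**Lemma 2.** *In either interpretation, for every formula and switching:*

*(a) every $c_{r,g}$ is a covalue;*

*(b) $v_r\in D$ for every value $v$ and every $r$.*

*Proof.* We prove both parts together by induction. For a literal, $c_{r,g}=e_g$ and $v_r=v$.

*Tensor.* We have $c_{(r,s),g}=\sum_h c_{r,h}\otimes c_{s,g-h}$. So for a value $u$ of $F_1$,
$$u\cdot c_{(r,s),g}=\sum_h u_r(h)\,c_{s,g-h}.$$
If $u_r=e_i$, this is $c_{s,g-i}$. Otherwise the interpretation is partial, $u_r=0$, and the sum is $0$. In both cases it is a covalue of $F_2$. Together with the symmetric argument, this proves (a).

For (b), let $u$ and $v$ be values of $F_1$ and $F_2$. Then
$$(u\otimes v)_{(r,s)}(g)=\sum_h u_r(h)\,v_s(g-h).$$
This function is $e_{i+j}$ if $u_r=e_i$ and $v_s=e_j$. Otherwise the interpretation is partial and the function is $0$.

*Par.* The function $c_{(r,h,s),g}=c_{r,h}\otimes c_{s,g}$ is a product of covalues, which proves (a). If $z$ is a value, then $c_{r,h}\cdot z$ is a value of $F_2$. Hence $z_{(r,h,s)}=(c_{r,h}\cdot z)_s\in D$. ∎

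**Lemma 3.** *In the partial interpretation, for every formula and switching:*

*(a) every $e_x$ is a covalue;*

*(b) every value is the indicator function of a set on which $\mathrm{rec}$ is injective.*

*Proof.* Again we use induction. For a literal, (a) holds by definition, and each value is the indicator function of a set with at most one element.

*Tensor.* For a value $u$ of $F_1$, the function $u\cdot e_{(x,y)}=u(x)e_y$ is $e_y$ or $0$, and so is a covalue. Together with the symmetric argument, this proves (a). Part (b) holds because a product of two injective maps is injective.

*Par.* Part (a) holds because $e_{(x,y)}=e_x\otimes e_y$. For (b), let $z$ be a value. Each slice $z(-,y)=z\cdot e_y$ is a value of $F_1$. So all entries of $z$ are $0$ or $1$, and

$(*)$ given $y$ and $r$, at most one $x$ has $z(x,y)=1$ and $\mathrm{rec}(x)=r$.

Suppose that $z(x,y)=1$ and $\mathrm{rec}(x,y)=(r,h,s)$. We recover $(x,y)$ from $(r,h,s)$. The function $w=c_{r,h}\cdot z$ is a value of $F_2$, and
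$$w(y)=\sum_{x'}c_{r,h}(x')\,z(x',y)=1,$$
since by $(*)$ only the term $x'=x$ is nonzero. By induction, $y$ is the unique element of the support of $w$ with record $s$. Then $(*)$ determines $x$. ∎

**Proposition 4.** *Let $t$ be a value of $F$ in both interpretations. Then all entries of $t$ are $0$ or $1$, and for every switching, $\mathrm{rec}$ maps the support of $t$ bijectively onto $\mathbb Z_n^p$. In particular, the support has exactly $n^p$ elements.*

*Proof.* Lemma 3(b) gives everything except surjectivity. Lemma 2(b), in the total interpretation, gives $t_r\ne0$ for every $r$. So some labelling with record $r$ lies in the support of $t$. ∎

## 5. Proof of Theorem 1

Let $\tau$ be a transformation of $F$ in $\mathbf G_E\mathbb C$, and let $p$ be the number of pars in $F$.

**Step 1: $\tau$ comes from $\mathbb C$.** For any object $(A,U,X)$, the identity of $A$ gives arrows
$$(A,U,X)\longleftarrow(A,\varnothing,X)\longrightarrow(A,\varnothing,\varnothing).$$
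Dinaturality along tuples of these arrows shows that each component of $\tau$, as an arrow of $\mathbb C$, depends only on the underlying objects. Every $f:A\to B$ is an arrow $(A,\varnothing,\varnothing)\to(B,\varnothing,\varnothing)$, so these components form a transformation in $\mathbb C$. By hypothesis,
$$\tau=\sum_{\lambda\in\Lambda}a_\lambda[\lambda]$$
for a set $\Lambda$ of linkings and nonzero scalars $a_\lambda$.

Let $t_n$ be the component at $(nI,\dots,nI)$. It is the component of $\tau$ under both test interpretations, so it is a value in both, and Proposition 4 applies to it. Explicitly, $t_n(x)$ is the sum of the $a_\lambda$ over those $\lambda\in\Lambda$ that $x$ respects.

**Step 2: $\tau$ is a single linking with $p$ links.** The support of $t_n$ is nonempty, so $\Lambda\ne\varnothing$. In particular, $F$ has an even number $2k$ of leaves. Take $n\ge k$.

Each $\lambda\in\Lambda$ is respected by exactly $n^k$ labellings. Of these, $n(n-1)\cdots(n-k+1)$ give different labels to different links. Such a labelling $x$ respects no other linking, so $t_n(x)=a_\lambda\ne0$. By Proposition 4, every $a_\lambda$ therefore equals $1$, and
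$$|\Lambda|\,n(n-1)\cdots(n-k+1)\ \le\ n^p\ \le\ |\Lambda|\,n^k.$$
Dividing by $n^k$ shows that $n^{p-k}$ tends to the positive integer $|\Lambda|$ as $n\to\infty$. Hence $p=k$ and $|\Lambda|=1$. Thus $\tau=[\lambda]$ for a single linking $\lambda$.

The same labellings show that distinct linkings have distinct interpretations, so $\lambda$ is unique.

**Step 3: $\lambda$ is a proof net.** Fix a switching, and suppose that its switching graph contains a cycle $C$. Take $n=2$, and let $x$ label a leaf $1$ if its link lies on $C$, and $0$ otherwise. Then $x$ respects $\lambda$. Also $x\ne0$, because the parse tree has no cycle.

At every node, $C$ uses an even number of edges. By induction from the leaves, a non-root node therefore outputs $1$ exactly when the edge to its parent lies on $C$. No deleted edge lies on $C$, so $\mathrm{rec}(x)=0=\mathrm{rec}(0)$. But $x$ and $0$ both lie in the support of $t_2=[\lambda]$, contradicting Proposition 4.

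So the switching graph is acyclic. The parse tree has $4k-1$ nodes and $4k-2$ edges. The switching graph is obtained by deleting $p$ edges and adding $k=p$ links, so it too has $4k-2$ edges. An acyclic graph with one edge fewer than it has nodes is a tree.

By the Danos–Regnier criterion, $\lambda$ is a proof net, and $\tau$ is its interpretation. ∎

## 6. The hypothesis in the main examples

This section is not needed for Theorem 1. In [9], the theorem is applied to categories in which $I$ is a separator, such as relations and finite-dimensional vector spaces over any field. That application uses the following result of Cockett, Hyland and Soloviev [2]. We include a proof so that these cases are also self-contained.

**Proposition 5.** *If $I$ is a separator of $\mathbb C$, then $\mathbb C$ is feebly fully complete.*

*Proof.* Let $P$ and $N$ be the sets of positive and negative leaves of $F$. Write $A_l$ for the object that $\mathbf A$ assigns to the variable at leaf $l$. By transposition, a transformation of $F$ is a natural transformation
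$$\theta_{\mathbf A}:\bigotimes_{j\in N}A_j\longrightarrow\bigotimes_{i\in P}A_i.$$

Let $\mathbf B$ assign to each variable the biproduct of copies of $I$ indexed by its negative leaves. The coordinates $a_f$ of $\theta_{\mathbf B}\circ\bigotimes_j\mathrm{in}_j$ are indexed by the variable-preserving maps $f:P\to N$. Any points $u_j:I\to A_j$ define an arrow $\mathbf B\to\mathbf A$, so naturality gives
$$\theta_{\mathbf A}\circ\bigotimes_{j\in N}u_j=\sum_f a_f\bigotimes_{i\in P}u_{f(i)}.$$

Take $\mathbf A=\mathbf B$, with $u_j=0$ for one $j$ and $u_j=\mathrm{in}_j$ for the others. This shows that $a_f=0$ unless $f$ is surjective. In particular, if $|P|<|N|$, then $\theta$ vanishes on every tensor product of points. Dually, if $|P|>|N|$, then $(\bigotimes_i d_i)\circ\theta_{\mathbf A}=0$ for all $d_i:A_i\to I$, so every $a_f$ is $0$.

Thus only bijections $f$ contribute, and these are the linkings. So $\theta$ agrees with a fixed linear combination of linkings on all tensor products of points. Since $I$ is a separator, currying one factor at a time shows that the two are equal. ∎
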